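\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}

\title{The exact range of the fractional div-curl product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazowiecka and Schikorra proved that the product of an $s$-divergence free vector field in $L^p$ and an $s$-gradient in $L^{p'}$ lies in the Hardy space $\HH^1(\R^n)$. We show that every element of $\HH^1(\R^n)$ is a single such product, with factors that depend continuously on it. Hence the fractional versions of the surjectivity problem of Coifman--Lions--Meyer--Semmes and of Iwaniec's conjecture have positive answers, although both fail for the Jacobian.

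We prove the estimate and the factorization for mixed norms and for $\HH^r(\R^n)$ in the optimal range $r>\frac{n}{n+1}$, which does not depend on $s$.

Finally, we show that the best constant in the Mazowiecka--Schikorra estimate is comparable to $\frac1s+p'+\min\{p,\frac1{1-s}\}$, uniformly in $s\in(0,1)$ and $p\in[1,\infty]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The scalar product of a solenoidal vector field and a gradient has more cancellation than H\"older's inequality can detect. Coifman, Lions, Meyer, and Semmes \cite{CLMS} measured this gain in the real Hardy spaces $\HH^r(\R^n)$.

\begin{theorem}[Coifman--Lions--Meyer--Semmes]
Let $n\ge2$, $p_1,p_2\in(1,\infty)$ and $\frac1r=\frac1{p_1}+\frac1{p_2}<1+\frac1n$. If $F\in L^{p_1}(\R^n,\R^n)$ is divergence free and $\nabla g\in L^{p_2}(\R^n,\R^n)$, then $F\cdot\nabla g:=\div(gF)$ belongs to $\HH^r(\R^n)$.
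\end{theorem}

\subsection*{The nonlocal estimate}
Mazowiecka and Schikorra \cite[Theorem 2.1]{MS} found a nonlocal counterpart of the case $r=1$. Their vector fields are functions of two points, and the gradient is replaced by the difference quotient $d_sg(x,y)=(g(x)-g(y))/|x-y|^s$. The notation is recalled in Section~\ref{s:results}.

\begin{theorem}[Mazowiecka--Schikorra]\label{th:MS}
Let $s\in(0,1)$ and $p\in(1,\infty)$. If $F\in L^p_{od}$ satisfies $\div_sF=0$ and $g\in W^{s,p'}(\R^n)$, then
\begin{equation}\label{eq:MS}
\|F\cdot d_sg\|_{\HH^1}\le C\,\|F\|_{L^p_{od}}\,\|d_sg\|_{L^{p'}_{od}}.
\end{equation}
\end{theorem}

This estimate and its local variants are used in the regularity theory of fractional harmonic maps \cite{MS,MPS} and in the construction of nonlocal gauges \cite{DMS}. The fractional div-curl lemmas surveyed in \cite{Caponi} concern a different operator, the Riesz fractional gradient.

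\subsection*{The problem of the range}
It is shown in \cite{CLMS} that every $f\in\HH^1$ is an infinite sum of div-curl products, and it is asked there whether a single Jacobian suffices. In the plane a Jacobian is the same thing as a div-curl product. Iwaniec \cite{Iwaniec} conjectured that the Jacobian even has a continuous right inverse on $\HH^r$, $1\le r<\infty$. Lindberg \cite{Lindberg} showed that homogeneous Sobolev spaces have to be used in this problem, and Hyt\"onen \cite{Hytonen} obtained the representation by infinite sums for $r>1$. Very recently Suragan \cite{Suragan} proved that the Jacobian is not surjective, for any $n\ge2$ and $1\le r<\infty$.

We prove that the nonlocal product behaves in the opposite way. For all $n\ge1$, $s\in(0,1)$ and $p\in(1,\infty]$,
\begin{equation}\label{eq:equality}
\HH^1(\R^n)=\big\{F\cdot d_sg:\ F\in L^p_{od},\ \div_sF=0,\ g\in\dot W^{s,p'}(\R^n)\big\}.
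\end{equation}
For $p<\infty$ the factors are given by explicit formulas and depend continuously on the product. Moreover $F(x,y)=-F(y,x)$. This is a real restriction: symmetric fields are automatically $s$-divergence free, and only the antisymmetric ones resemble classical vector fields.

\subsection*{Exponents and constants}
We prove both inclusions in \eqref{eq:equality} for non-conjugate exponents as well. The Sobolev embedding of order $s$ suggests that the theory should stop at $r=\frac n{n+s}$. In fact the threshold is $\frac{n}{n+1}$ for every $s$. We also determine the best constant in \eqref{eq:MS} up to factors that depend only on the dimension.

\subsection*{Outline of the article}
Section~\ref{s:results} contains the definitions and the three main theorems. In Section~\ref{s:factor} we construct the factorization, taking the Hardy space estimate for granted. That estimate and its optimality are proved in Section~\ref{s:estimate}, and the best constant is the subject of Section~\ref{s:constant}. Three auxiliary inequalities of known type are proved in Appendix~\ref{s:appendix}.

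\section{Fractional div-curl products and the main results}\label{s:results}
Throughout, $n\ge1$, $s\in(0,1)$, and functions are real valued. We use the calculus of \cite{MS}. A \emph{field} is a measurable function $F$ on $\R^n\times\R^n$. We write $d\mu=|x-y|^{-n}dx\,dy$ and
\[
d_sg(x,y)=\frac{g(x)-g(y)}{|x-y|^s},\qquad F\cdot d_sg(x)=\int_{\R^n}F(x,y)\,d_sg(x,y)\,\frac{dy}{|x-y|^n}.
\]
The condition $\div_sF=0$ means that $\iint F\,d_s\varphi\,d\mu$ converges absolutely and vanishes for every $\varphi\in C_c^\infty(\R^n)$. With the usual changes for infinite exponents, set
\[
\|F\|_q(x)=\Big(\int_{\R^n}|F(x,y)|^q\frac{dy}{|x-y|^n}\Big)^{1/q},\qquad \|F\|_{L^p_q}=\big\|\,\|F\|_q\big\|_{L^p(\R^n)},\qquad L^p_{od}=L^p_p .
\]
Let $\dot X^s_{p,q}$ be the space of measurable $g$ with $d_sg\in L^p_q$, modulo constants, as in \cite[Appendix C]{MS}. Thus $\dot X^s_{p,p}=\dot W^{s,p}$. For the relation to Triebel--Lizorkin spaces, which we do not need, see \cite{Prats,Wang}. If $1\le q<\infty$, then for every ball $B$ and every $x$,
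\[
\inf_{c\in\R}\|g-c\|_{L^q(B)}\le C_B\,(1+|x|)^{s+n/q}\,\|d_sg\|_q(x).
\]
Hence the elements of $\dot X^s_{p,q}$ lie in $L^q_{loc}$, and the space is complete by Fatou's lemma. It contains only constants unless $\frac1p<\frac1q+\frac sn$. Our standing assumptions are therefore
\begin{equation}\label{eq:exponents}
q\in(1,\infty],\quad p_1\in(0,\infty],\quad p_2\in(0,\infty),\quad \frac1{p_2}<\frac1{q'}+\frac sn,\quad \frac1r=\frac1{p_1}+\frac1{p_2}.
\end{equation}

Fix a nonnegative $\kappa\in C_c^\infty(B(0,1))$ with integral one, and let $\kappa_t=t^{-n}\kappa(\cdot/t)$. The space $\HH^r$ consists of the tempered distributions with $\|f\|_{\HH^r}:=\|\sup_{t>0}|\kappa_t*f|\|_{L^r}<\infty$. It equals $L^r$ for $r>1$. See \cite{Stein} for its basic properties.

Let $F\in L^{p_1}_q$ with $\div_sF=0$, and let $g\in\dot X^s_{p_2,q'}$. If $r\ge1$, then $F\cdot d_sg$ is a function in $L^r$. If $r<1$ it need not be locally integrable. As in the local theory we then define it in divergence form,
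\begin{equation}\label{eq:weak}
\langle F\cdot d_sg,\varphi\rangle=-\iint F(x,y)\,g(y)\,d_s\varphi(x,y)\,d\mu,\qquad\varphi\in C_c^\infty(\R^n),
\end{equation}
compare the product rule in \cite[Lemma 2.1]{DMS}. We shall see that, in the range of the next theorem, this integral converges absolutely for $r\le1$ and gives the pointwise product for $r=1$.

\begin{theorem}[Sharp range]\label{th:range}
Assume \eqref{eq:exponents}. The estimate
\begin{equation}\label{eq:main}
\|F\cdot d_sg\|_{\HH^r}\le C\,\|F\|_{L^{p_1}_q}\,\|d_sg\|_{L^{p_2}_{q'}}
\end{equation}
holds for all $F\in L^{p_1}_q$ with $\div_sF=0$ and all $g\in\dot X^s_{p_2,q'}$ if and only if
\begin{equation}\label{eq:sharp}
p_1>1\qquad\text{and}\qquad r>\frac n{n+1}.
\end{equation}
\end{theorem}

Theorem~\ref{th:MS} is the case $p_1=q=p<\infty$, $p_2=p'$. As in \cite{MS}, no symmetry of $F$ is assumed. For finite exponents, the product is onto whenever it is bounded.

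\begin{theorem}[Continuous factorization]\label{th:factor}
Assume \eqref{eq:exponents}, \eqref{eq:sharp} and $p_1,q<\infty$. There is a continuous map
\[
\HH^r(\R^n)\ni f\longmapsto(F,g)\in L^{p_1}_q\times\dot X^s_{p_2,q'}
\]
such that
\[
F\cdot d_sg=f,\qquad \div_sF=0,\qquad F(x,y)=-F(y,x),
\]
and
\[
\|F\|_{L^{p_1}_q}\le C\|f\|_{\HH^r}^{r/p_1},\qquad\|d_sg\|_{L^{p_2}_{q'}}\le C\|f\|_{\HH^r}^{r/p_2}.
\]
\end{theorem}

In both theorems $C$ depends on $n$, $s$ and the exponents. For $p\in[1,\infty]$, let $C(s,p)\le\infty$ be the least constant for which \eqref{eq:MS} holds whenever $F\in L^p_{od}$, $\div_sF=0$ and $g\in\dot W^{s,p'}$.

\begin{theorem}[Best constant]\label{th:constant}
For all $s\in(0,1)$ and $p\in[1,\infty]$,
\[
C(s,p)\approx\frac1s+p'+\min\Big\{p,\frac1{1-s}\Big\},
\]
with constants depending only on $n$ and the fixed function $\kappa$.
\end{theorem}

In particular, \eqref{eq:MS} holds for $p=\infty$ and fails for $p=1$. For fixed $p\in(1,\infty)$ it holds uniformly as $s\to1$.

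\subsection*{Notation and elementary fields}
We write $\av{h}_{a,E}=(|E|^{-1}\int_E|h|^a)^{1/a}$, and $(h)_E$ for the mean of $h$ on $E$. The uncentered maximal operator over cubes is $M$, and $M_ah=(M|h|^a)^{1/a}$. The letters $Q,R$ denote dyadic cubes. The cube $Q$ has side length $\ell_Q$, parent $\hat Q$ and concentric dilates $\Lambda Q$.

Let $u,w$ have compact support and integral zero, and belong to every $L^m$, $m<\infty$. We define the field
\[
[u,w](x,y):=-|x-y|^{n+s}\,u(x)\,w(y).
\]
By Fubini's theorem,
\begin{equation}\label{eq:elementary}
\div_s[u,w]=0,\qquad [u,w]\cdot d_sg=\Big(\int wg\Big)\,u
\end{equation}
whenever $wg\in L^1$, both pointwise and in the sense of \eqref{eq:weak}. The field $[u,w]-[w,u]$ is antisymmetric.

\section{Factorization of the Hardy space: Proof of Theorem~\ref{th:factor}}\label{s:factor}
By \eqref{eq:elementary}, the product of $[u,w]-[w,u]$ and $d_sg$ is a multiple of $u$ as soon as $u$ is orthogonal to $g$. We will split $f$ into atoms and find one function $g$ that is orthogonal to all of them. It is obtained by turning each block of wavelet coefficients of $f$ through a right angle. The weights are built from partial square functions, a device from the martingale proof of Fefferman's inequality \cite{Garsia}.

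\subsection{Wavelet blocks}
Fix an orthonormal basis of real, compactly supported, sufficiently smooth wavelets. It has $2^n-1$ elements for each dyadic cube. Let $\Psi_Q$ be the vector of all wavelets belonging to the $2^n$ children of $Q$, multiplied by $|Q|^{1/2}$. The number $d=2^n(2^n-1)$ of its components is even, so we can fix an orthogonal $d\times d$ matrix $J$ with $J^T=-J$. For some $\Lambda\ge3$,
\[
\operatorname{supp}\Psi_Q\subset\Lambda Q,\quad|\Psi_Q|+\ell_Q|\nabla\Psi_Q|\lesssim1,\quad\int\Psi_Q=0,\quad\int\Psi_Q\otimes\Psi_R=\delta_{QR}|Q|\,\mathrm{Id}.
\]
We use the wavelet characterization of $\HH^r$ for $\frac n{n+1}<r<\infty$, see \cite{Meyer,Kyriazis}. Every $f\in\HH^r$ has a unique unconditionally convergent expansion $f=\sum_Qc_Q\cdot\Psi_Q$ with $c_Q\in\R^d$, and
\begin{equation}\label{eq:wavelet}
\|f\|_{\HH^r}\approx\|Sf\|_{L^r},\qquad Sf:=\Big(\sum_Q|c_Q|^2\one_Q\Big)^{1/2}.
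\end{equation}
Conversely, every sequence whose square function is in $L^r$ arises in this way. The usual square function contains the indicators of the children in place of $\one_Q$; by \eqref{eq:FS} this changes only the constants.

For $f\in\HH^r$ and $\alpha>0$ put
\[
S_Q:=\Big(\sum_{R\supseteq Q}|c_R|^2\Big)^{1/2},\qquad\gamma_{Q,\alpha}:=S_Q^\alpha-S_{\hat Q}^\alpha\ge0 .
\]
We have $S_Q\le|Q|^{-1/r}\|Sf\|_{L^r}$. Hence $S_Q$ is a continuous seminorm on $\HH^r$, it tends to zero as $\ell_Q\to\infty$, and by telescoping
\begin{equation}\label{eq:telescope}
\sum_Q\gamma_{Q,\alpha}\one_Q=(Sf)^\alpha.
\end{equation}
If $c_Q\ne0$, let $\theta_Q:=|c_Q|^2/S_Q^2\in(0,1]$. Then
\begin{equation}\label{eq:theta}
\gamma_{Q,\alpha}=S_Q^\alpha\big(1-(1-\theta_Q)^{\alpha/2}\big)\ge\min\{1,\tfrac\alpha2\}\,\theta_QS_Q^\alpha .
\end{equation}

\subsection{The construction}
For each cube with $c_Q\ne0$ define
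\begin{gather*}
u_Q:=S_Q\sum_{R\subseteq Q}\frac{c_R}{S_R^2}\cdot\Psi_R,\qquad w_Q:=\frac{Jc_Q}{|c_Q|}\cdot\Psi_Q,\\
\beta_Q:=\theta_Q^{1/q}S_Q^{r/p_1},\qquad\lambda_Q:=\theta_Q^{1/q'}S_Q^{r/p_2},\\
F_Q:=\beta_Q\,\ell_Q^{-n-s}\big([u_Q,w_Q]-[w_Q,u_Q]\big),\qquad g_Q:=\lambda_Q\,\ell_Q^s\,w_Q .
\end{gather*}
If $c_Q=0$, all six objects are defined to be zero. The factors will be $F=\sum_QF_Q$ and $g=\sum_Qg_Q$.

Suppose $c_Q\neq0$. For $R\subsetneq Q$ we have $|c_R|^2S_R^{-4}\le S_{\hat R}^{-2}-S_R^{-2}$. Summing over the cubes that contain a given point yields $Su_Q\le\sqrt2\,\one_Q$. By \eqref{eq:wavelet}, the series for $u_Q$ converges in $L^m$ for every $m\in(1,\infty)$, and
\begin{equation}\label{eq:atom}
\operatorname{supp}u_Q\subset\Lambda Q,\qquad\int u_Q=0,\qquad\av{u_Q}_{m,\Lambda Q}\le C_m.
\end{equation}
Since $c_R\cdot Jc_R=0$, for all cubes with $c_Q,c_R\ne0$ we have
\begin{equation}\label{eq:orth}
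\int u_Qw_R=0,\qquad\int w_Qw_R=\delta_{QR}|Q|.
\end{equation}

For a finite set $\cE$ of cubes, write $F_\cE=\sum_{Q\in\cE}F_Q$ and $g_\cE=\sum_{Q\in\cE}g_Q$. Set $\alpha_1=rq/p_1$ and $\alpha_2=rq'/p_2$.

\begin{lemma}\label{la:partial}
With constants independent of $f$ and $\cE$,
\[
\|F_\cE\|_{L^{p_1}_q}^q\lesssim\Big\|\sum_{Q\in\cE}\gamma_{Q,\alpha_1}\one_Q\Big\|_{L^{r/\alpha_1}},\qquad
\|d_sg_\cE\|_{L^{p_2}_{q'}}^{q'}\lesssim\Big\|\sum_{Q\in\cE}\gamma_{Q,\alpha_2}\one_Q\Big\|_{L^{r/\alpha_2}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\beta_Q^q\lesssim\gamma_{Q,\alpha_1}$ and $\lambda_Q^{q'}\lesssim\gamma_{Q,\alpha_2}$. Thus the second estimate follows from Lemma~\ref{la:synthesis}. For the first, let
\[
\omega_Q(x,y)=(|x-y|/\ell_Q)^{n+s}\,\one_{\Lambda Q}(x)\one_{\Lambda Q}(y).
\]
At a given pair $(x,y)$ only cubes with $\ell_Q\gtrsim|x-y|$ contribute, and boundedly many of each size. Hence $\sum_Q\omega_Q\lesssim1$. As $|F_Q|\lesssim\omega_Q\beta_Q(|u_Q(x)|+|u_Q(y)|)$, H\"older's inequality gives
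\[
|F_\cE(x,y)|^q\lesssim\sum_{Q\in\cE}\omega_Q(x,y)\,\beta_Q^q\big(|u_Q(x)|^q+|u_Q(y)|^q\big).
\]
Now $\omega_Q|x-y|^{-n}\lesssim|Q|^{-1}\one_{\Lambda Q}(x)\one_{\Lambda Q}(y)$. Integrating in $y$ and using \eqref{eq:atom}, we get
\[
\|F_\cE\|_q^q\lesssim\sum_{Q\in\cE}\beta_Q^q\big(|u_Q|^q+\one_{\Lambda Q}\big).
\]
We conclude by \eqref{eq:atom} and Lemma~\ref{la:average} with $\tau=p_1/q=r/\alpha_1$.
\end{proof}

By Lemma~\ref{la:partial}, \eqref{eq:telescope} and dominated convergence, the series $F=\sum F_Q$ and $g=\sum g_Q$ converge unconditionally in $L^{p_1}_q$ and $\dot X^s_{p_2,q'}$. They satisfy the norm bounds of Theorem~\ref{th:factor}, and $F$ is antisymmetric. Every antisymmetric field $E$ satisfies
\[
\iint|E\,d_s\varphi|\,d\mu\le2\int_{\operatorname{supp}\varphi}\|E\|_q\,\|d_s\varphi\|_{q'}\,dx\le C_\varphi\|E\|_{L^{p_1}_q},\qquad\varphi\in C_c^\infty(\R^n).
\]
So $\div_sF_\cE=0$ passes to the limit, and $\div_sF=0$.

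From \eqref{eq:elementary} and \eqref{eq:orth} we obtain
\[
F_\cE\cdot d_sg_\cE=\sum_{Q\in\cE}\beta_Q\lambda_Q\,u_Q .
\]
If $c_R=0$, the coefficient of $\Psi_R$ in this function is zero. Otherwise, since $\beta_Q\lambda_QS_Q=|c_Q|^2$, it equals
\[
\frac{c_R}{S_R^2}\sum_{Q\in\cE,\ Q\supseteq R}|c_Q|^2 .
\]
In both cases it tends to $c_R$ as $\cE$ exhausts the dyadic cubes. On the other hand, $F_\cE\cdot d_sg_\cE\to F\cdot d_sg$ in $\HH^r$ by Theorem~\ref{th:range}. Therefore $F\cdot d_sg=f$.

\subsection{Continuity}
Let $f_k\to f$ in $\HH^r$. We first show that $F_Q(f_k)\to F_Q(f)$ and $g_Q(f_k)\to g_Q(f)$ for each $Q$. If $c_Q(f)=0$, then $\gamma_{Q,\alpha}(f_k)\to0$, and we apply Lemma~\ref{la:partial} with $\cE=\{Q\}$.

Let $c_Q(f)\ne0$. Then $\beta_Q$, $\lambda_Q$ and $Jc_Q/|c_Q|$ are continuous at $f$. For $u,w$ supported in $\Lambda Q$ we have $\|[u,w]\|_{L^{p_1}_q}\le C_Q\|u\|_{L^{p_1}}\|w\|_{L^q}$. So it suffices to show that $u_Q(f_k)\to u_Q(f)$ in every $L^m$, $1<m<\infty$. For large $k$ and all $R\subseteq Q$, both $S_R(f_k)$ and $S_R(f)$ are at least $\sigma:=S_Q(f)/2$. Hence, for $x\in R$,
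\[
\Big|\frac{c_R(f_k)}{S_R(f_k)^2}-\frac{c_R(f)}{S_R(f)^2}\Big|\le\sigma^{-2}|c_R(f_k-f)|+2\sigma^{-3}|c_R(f)|\,S(f_k-f)(x).
\]
It follows that
\[
S\Big(\frac{u_Q(f_k)}{S_Q(f_k)}-\frac{u_Q(f)}{S_Q(f)}\Big)\le C_\sigma\min\big\{1,\ (1+Sf)\,S(f_k-f)\big\}\,\one_Q .
\]
The right-hand side is bounded and tends to zero in measure. Thus it tends to zero in $L^m$, and \eqref{eq:wavelet} gives the claim.

It remains to control the tails. By Lemma~\ref{la:partial} and \eqref{eq:telescope}, $\|F-F_\cE\|_{L^{p_1}_q}^q$ and $\|d_s(g-g_\cE)\|_{L^{p_2}_{q'}}^{q'}$ are bounded by a constant times
\[
\rho_{\cE,\alpha}(f):=\Big\|(Sf)^\alpha-\sum_{Q\in\cE}\gamma_{Q,\alpha}(f)\one_Q\Big\|_{L^{r/\alpha}},
\]
with $\alpha=\alpha_1$ and $\alpha=\alpha_2$ respectively. Since $|Sf_k-Sf|\le S(f_k-f)$, we have $Sf_k\to Sf$ in $L^r$, and so $(Sf_k)^\alpha\to(Sf)^\alpha$ in $L^{r/\alpha}$. Thus $\rho_{\cE,\alpha}(f_k)\to\rho_{\cE,\alpha}(f)$ for each finite $\cE$. The limit is as small as we wish for large $\cE$. This proves Theorem~\ref{th:factor}.\qed

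\begin{remark}[The case $p=\infty$ of \eqref{eq:equality}]
Here we do not claim antisymmetry or continuity. Take an atomic decomposition of $f\in\HH^1$, assign to each atom a dyadic cube $Q$ of comparable size with $3Q$ containing its support, and merge the atoms with the same cube. This gives $f=\sum_Q\lambda_Qu_Q$ with $\lambda_Q\geq0$, $|u_Q|\le\one_{3Q}$, $\int u_Q=0$ and $\sum\lambda_Q|Q|\lesssim\|f\|_{\HH^1}$. Let $w_Q$ be the first component of $\Psi_Q$, and set
\[
g=\sum_Q\lambda_Q\ell_Q^sw_Q,\qquad F=\sum_Q\ell_Q^{-n-s}[u_Q,w_Q].
\]
Lemma~\ref{la:synthesis} gives $\|d_sg\|_{L^1_{od}}\lesssim\|f\|_{\HH^1}$. The series for $F$ is dominated by $C\sum\omega_Q\lesssim1$. Dominated convergence and \eqref{eq:elementary} now give $\div_sF=0$ and $F\cdot d_sg=f$.
\end{remark}

\section{Estimates in the sharp range: Proof of Theorem~\ref{th:range}}\label{s:estimate}
\subsection{Sufficiency}
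For $r>1$, \eqref{eq:main} is H\"older's inequality. Assume \eqref{eq:sharp} and $r\le1$. We estimate a maximal function, following \cite{CLMS}, and split it into three terms as in \cite[Section 6]{MS}. Two further points are needed. The first term contains a Riesz potential which gains $1-s$ derivatives. In the third term the variables of $F$ appear in the wrong order for the mixed norm.

Put $\cF=\|F\|_q$ and $\cG=\|d_sg\|_{q'}$. Our assumptions say that
\[
\frac1{p_2}-\frac sn<\min\Big\{\frac1{p_2},\ \frac1{q'},\ \frac1{p_1'}+\frac{1-s}n\Big\}.
\]
We can therefore choose a finite $m>\max\{p_2,q'\}$, and then $a\in(0,p_2)$ and $b\in(1,p_1)$, such that
\begin{equation}\label{eq:abm}
\frac1a-\frac sn<\frac1m<\frac1{b'}+\frac{1-s}n .
\end{equation}
Let $B=B(x_0,t)$, and let $\varphi\in C_c^\infty(B)$ satisfy $|\nabla\varphi|\le t^{-n-1}$, so that $|\varphi|\le t^{-n}$. Since $\div_sF=0$, we may replace $g$ in \eqref{eq:weak} by $\bar g=g-(g)_B$. By Lemma~\ref{la:poincare},
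\begin{equation}\label{eq:osc}
\av{\bar g}_{m,2B}\lesssim s^{1/q'}\,t^s\,M_a\cG(x_0).
\end{equation}
The factor $s^{1/q'}$ is recorded for Section~\ref{s:constant}. Write
\begin{equation}\label{eq:split}
\iint|F(x,y)|\,|\bar g(y)|\,|d_s\varphi(x,y)|\,d\mu=I+II+III,
\end{equation}
where $(x,y)$ ranges over $2B\times2B$, $B\times(2B)^c$ and $(2B)^c\times B$, respectively.

\emph{The term $I$.} We use $|d_s\varphi|\le t^{-n-1}|x-y|^{1-s}$ and H\"older's inequality in $y$:
\[
I\le t^{-n-1}\int_{2B}\cF\,W\,dx,\qquad W(x)^{q'}=\int_{2B}\frac{|\bar g(y)|^{q'}}{|x-y|^{n-(1-s)q'}}\,dy.
\]
By Young's inequality and the second inequality in \eqref{eq:abm}, convolution with this kernel maps $L^{m/q'}(2B)$ into $L^{\max\{m,b'\}/q'}(2B)$. Scaling gives $\av{W}_{b',2B}\lesssim t^{1-s}\av{\bar g}_{m,2B}$. With \eqref{eq:osc} we obtain
\begin{equation}\label{eq:I}
I\lesssim M_b\cF(x_0)\,M_a\cG(x_0).
\end{equation}

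\emph{The term $II$.} For $x,z\in B$ and $y\notin2B$ we have $|x-y|\ge t$ and $|z-y|\le3|x-y|$. Since $|\bar g(y)|\le|g(y)-g(z)|+|\bar g(z)|$,
\[
\Big(\int_{(2B)^c}\frac{|\bar g(y)|^{q'}}{|x-y|^{n+sq'}}\,dy\Big)^{1/q'}\le C(n)\big(\cG(z)+s^{-1/q'}t^{-s}|\bar g(z)|\big).
\]
Take the $L^a$-mean over $z\in B$ and use \eqref{eq:osc}. This bounds the left-hand side by $CM_a\cG(x_0)$. H\"older's inequality in $y$ now gives
\begin{equation}\label{eq:II}
II\lesssim M\cF(x_0)\,M_a\cG(x_0).
\end{equation}

\emph{The term $III$.} For $k\in\mathbb Z$ let $A_k=\{(x,y):2^{k-1}<|x-y|\le2^k\}$. For integers $i\ge0$ set
\[
\Phi_k(y)=2^{-kn}\int_{\R^n}|F(x,y)|\one_{A_k}(x,y)\,dx,\qquad N_i(x)=\sup_{k\in\mathbb Z}\av{\Phi_k}_{q,B(x,2^{k-i})}.
\]
Let $2^{j-1}\le t<2^j$. By H\"older's inequality, \eqref{eq:osc} and $m>q'$,
\begin{equation}\label{eq:III}
III\lesssim\sum_{k\ge j}2^{-ks}\av{\bar g}_{q',B}\av{\Phi_k}_{q,B}\lesssim M_a\cG(x_0)\sum_{i\ge0}2^{-is}N_i(x_0).
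\end{equation}

\begin{lemma}\label{la:transpose}
There is $\sigma<s$ such that $\|N_i\|_{L^{p_1}}\lesssim2^{i\sigma}\|F\|_{L^{p_1}_q}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $\cF_k=\|F\one_{A_k}\|_q\le\cF$. For fixed $\Lambda\ge1$ and every $z$, Minkowski's integral inequality gives
\begin{equation}\label{eq:minkowski}
\av{\Phi_k}_{q,B(z,\Lambda2^k)}\lesssim2^{-kn}\int_{B(z,(\Lambda+1)2^k)}\cF_k\lesssim M\cF_k(z).
\end{equation}
In particular $N_i\lesssim2^{in/q}M\cF$, which settles the case $s>n/q$.

Let $s\le n/q$, so that $q<\infty$. From $r\le1$ and \eqref{eq:exponents},
\[
\frac1{p_1}\ge1-\frac1{p_2}>\frac1q-\frac sn\ge0.
\]
Hence $p_1<\infty$, and there is $v>\max\{1,p_1/q\}$ with $\sigma:=\frac nq(1-\frac1v)<s$. For $\ell_Q=2^k$ put
\[
h_Q(x)=\one_Q(x)\,\av{\Phi_k}^q_{q,B(x,2^{k-i})},\qquad\lambda_Q=\inf_Q\,(M\cF_k)^q .
\]
By \eqref{eq:minkowski}, $\int_{3Q}\Phi_k^q\lesssim\lambda_Q|Q|$. Thus $\av{h_Q}_{1,Q}\lesssim\lambda_Q$ and $h_Q\lesssim2^{in}\lambda_Q$, which together give $\av{h_Q}_{v,Q}\lesssim2^{i\sigma q}\lambda_Q$. Since $N_i^q\le\sum_Qh_Q$, Lemma~\ref{la:average} and the Fefferman--Stein inequality yield
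\[
\|N_i\|_{L^{p_1}}^q\lesssim2^{i\sigma q}\Big\|\sum_k(M\cF_k)^q\Big\|_{L^{p_1/q}}\lesssim2^{i\sigma q}\Big\|\sum_k\cF_k^q\Big\|_{L^{p_1/q}}=2^{i\sigma q}\|\cF\|_{L^{p_1}}^q.\qedhere
\]
\end{proof}

By \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III}, the integral \eqref{eq:split} is at most $C\,\Gamma(x_0)$ for all $t$ and $\varphi$, where
\[
\Gamma=M_a\cG\,\Big(M_b\cF+\sum_{i\ge0}2^{-is}N_i\Big).
\]
H\"older's inequality, the maximal theorem and Lemma~\ref{la:transpose} give
\[
\|\Gamma\|_{L^r}\lesssim\|F\|_{L^{p_1}_q}\|d_sg\|_{L^{p_2}_{q'}}.
\]
In particular $\Gamma$ is finite almost everywhere, so \eqref{eq:weak} converges absolutely for every test function. Call the resulting functional $f$. For $\varphi\in C_c^\infty(B(z,1))$ we have, uniformly in $z$,
\[
|\langle f,\varphi\rangle|\lesssim\|\nabla\varphi\|_{L^\infty}\inf_{B(z,1)}\Gamma\lesssim\|\nabla\varphi\|_{L^\infty}\|\Gamma\|_{L^r}.
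\]
Hence $f$ is a tempered distribution. Moreover $\sup_t|\kappa_t*f|\lesssim\Gamma$, which is \eqref{eq:main} for $f$.

It remains to identify $f$ with the pointwise product when $r=1$. Let $h=\varphi\bar g$. Since $d_sh=\varphi(x)d_sg+\bar g(y)d_s\varphi$, we must show that $\iint F\,d_sh\,d\mu=0$. We also have $d_sh=\varphi(y)d_sg+\bar g(x)d_s\varphi$, so $\|d_sh\|_{q'}\le C_\varphi(\cG+|\bar g|)$ on $2B$. Outside $2B$ we have $\|d_sh\|_{q'}(x)\lesssim|x-x_0|^{-s-n/q'}\|h\|_{L^{q'}}$. As $g\in L^m_{loc}$, \eqref{eq:exponents} shows that $d_sh\in L^{p_2}_{q'}$. Here $1\le p_2,q'<\infty$, so the translations $(x,y)\mapsto(x+z,y+z)$ act strongly continuously on $L^{p_2}_{q'}$. The mollifications $h_\eps\in C_c^\infty$ of $h$ therefore satisfy $d_sh_\eps\to d_sh$ in this space. Since $p_2=p_1'$ and $\div_sF=0$, the claim follows.

\subsection{Necessity}
Let $r\le\frac n{n+1}$. Choose $u,w\in C_c^\infty$ with disjoint supports and integral zero, such that $\int x_1u\ne0$ and $\int w^2=1$. For $F=[u,w]-[w,u]$ and $g=w$ we get $F\cdot d_sg=u$. This function is not in $\HH^r$, because a first moment does not vanish.

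Now let $p_1\le1$. Fix $\eps\le\frac18$, a power of two, with $(2\eps^n)^{-1/p_2}\ge3$. Let $\cC_0=\{[0,1)^n\}$. Obtain $\cC_{j+1}$ by selecting in each $Q\in\cC_j$ two subcubes $Q^\pm$ of side $\eps\ell_Q$ at opposite corners. Let $E_j$ be the union of the $2^j$ cubes of $\cC_j$, and let $\lambda_j=|E_j|^{-1/p_2}$, so that $\lambda_{j+1}\ge3\lambda_j$.

Fix $w\in C_c^\infty((\frac14,\frac34)^n)$ with $\int w=0$ and $\int w^2=1$. Let $w_Q$ be $w$ transported to $Q$ by translation and dilation of the variable. These functions have pairwise disjoint supports for $Q\in\bigcup_j\cC_j$. Given $N$, set $\nu=|E_N|^{-1}\one_{E_N}$, $u_Q=\nu(\one_{Q^+}-\one_{Q^-})$ and
\[
F=\sum_{j<N}\sum_{Q\in\cC_j}\ell_Q^{-n-s}[u_Q,w_Q],\qquad g=\sum_{j<N}\sum_{Q\in\cC_j}\lambda_j\ell_Q^sw_Q .
\]
Then $\div_sF=0$ and $f:=F\cdot d_sg=\sum_{j<N}\lambda_j\sum_{Q\in\cC_j}u_Q$. The disjointness of the supports gives $\|F\|_q\lesssim N^{1/q}\nu$. Using also Lemma~\ref{la:synthesis} and the geometric growth of $\lambda_j$, we find
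\[
\|F\|_{L^{p_1}_q}\lesssim N^{1/q}|E_N|^{1/p_1-1},\qquad\|d_sg\|_{L^{p_2}_{q'}}\lesssim\Big(\sum_{j<N}\lambda_j^{p_2}|E_j|\Big)^{1/p_2}=N^{1/p_2}.
\]
For $R\in\cC_j$ with $1\le j\le N$ we have $|\int_Rf|=2^{-j}|\sum_{i<j}\pm\lambda_i|\gtrsim2^{-j}\lambda_j$, and $2R$ meets no other cube of $\cC_j$. Test $f$ with a smooth cutoff that equals one on $R$ and is supported in $2R$. This shows that the grand maximal function of $f$ is at least $c\lambda_j/|E_j|$ on $E_j$. Integrating over the sets $E_j\setminus E_{j+1}$ and using $p_1\le1$, we get
\[
\|f\|_{\HH^r}^r\gtrsim\sum_{j=1}^N|E_j|^{r(1/p_1-1)}\ge N\,|E_N|^{r(1/p_1-1)}.
\]
So the constant in \eqref{eq:main} is at least $cN^{1/p_1-1/q}$, which is unbounded since $q>1$. Theorem~\ref{th:range} is proved.\qed

\section{The best constant: Proof of Theorem~\ref{th:constant}}\label{s:constant}
In this section implicit constants depend only on $n$ and $\kappa$.

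\subsection{The upper bound}
Let $1<p\le\infty$. We return to \eqref{eq:split} with $p_1=q=p$ and $p_2=p'$, and now choose
\[
\eps=\min\Big\{\frac s{4n},\frac1{2p'}\Big\},\qquad\frac1m=\frac1{p'}-\eps,\qquad\frac1a=\frac1{p'}+\eps .
\]
Then $a\ge\frac45$, and Lemma~\ref{la:poincare} applies with $\vartheta=\frac12$. So \eqref{eq:osc} and \eqref{eq:II} hold with constants depending only on $n$.

Let $F^*(x,y)=F(y,x)$ and $\cF^*=\|F^*\|_p$, so that $\|\cF^*\|_{L^p}=\|F\|_{L^p_{od}}$. Direct integration gives $\|d_s\varphi\|_{p'}\lesssim t^{-n-s}(s(1-s))^{-1/p'}$. Let $H$ be any function satisfying \eqref{eq:hajlasz}. H\"older's inequality in $x$ and Lemma~\ref{la:poincare} give
\[
I+III\le\int_{2B}|\bar g|\,\cF^*\,\|d_s\varphi\|_{p'}\,dy\lesssim(s(1-s))^{-1/p'}M_{m'}\cF^*(x_0)\,M_aH(x_0).
\]
The norm of $M$ on $L^\tau$ is at most $C\tau'$. Hence $M_{m'}$ has norm at most $(C/\eps)^{1/m'}$ on $L^p$, and $M_a$ has norm at most $(C/\eps)^{1/a}$ on $L^{p'}$. The product of these two bounds is $(C/\eps)^{1+2\eps}\lesssim1/\eps$. Together with \eqref{eq:II} and $M\le M_{m'}$ this gives
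\begin{equation}\label{eq:upper}
\|F\cdot d_sg\|_{\HH^1}\lesssim\Big(\frac1s+p'\Big)\|F\|_{L^p_{od}}\Big(\|\cG\|_{L^{p'}}+(s(1-s))^{-1/p'}\|H\|_{L^{p'}}\Big).
\end{equation}
With $H=Cs^{1/p'}\cG$ from Lemma~\ref{la:poincare}, the last bracket is at most $\frac C{1-s}\|\cG\|_{L^{p'}}$.

For $s\ge\frac34$ and $p<\infty$ there is a second choice of $H$. Bourgain, Brezis, and Mironescu \cite[Theorem 1]{BBM} proved that, for $\sigma\in[\frac12,1)$ and any cube $P$ of side $\ell$,
\[
\int_P|g-(g)_P|\le C(n)(1-\sigma)\,\ell^\sigma\int_P\int_P\frac{|g(x)-g(y)|}{|x-y|^{n+\sigma}}\,dy\,dx .
\]
Take $\sigma=2s-1$ and apply H\"older's inequality in $y$. This gives
\[
\av{g-(g)_P}_{1,P}\lesssim(1-s)^{1/p'}\ell^s\av{\cG}_{1,P}.
\]
Summing over cubes that shrink dyadically to two Lebesgue points, we obtain \eqref{eq:hajlasz} with $H=C(1-s)^{1/p'}M\cG$. For this $H$ the last bracket in \eqref{eq:upper} is at most $Cp\|\cG\|_{L^{p'}}$. In all cases, therefore,
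\[
C(s,p)\lesssim\Big(\frac1s+p'\Big)\min\Big\{p,\frac1{1-s}\Big\}.
\]
If the minimum exceeds $2$, then $\frac1s+p'\le4$. So this product is bounded by a constant times the sum of its two factors.

\subsection{The lower bound}
We give one example for each of the three terms. We use that $|\int f\phi|\lesssim\|f\|_{\HH^1}[\phi]_{BMO}$ whenever $f\phi\in L^1$. We also use
\begin{equation}\label{eq:smooth}
\|d_sg\|_{L^{p'}_{od}}\lesssim(s(1-s))^{-1/p'}\|g\|_{W^{1,p'}},
\end{equation}
which follows from $\|g(\cdot+z)-g\|_{L^{p'}}\lesssim\min\{|z|,1\}\|g\|_{W^{1,p'}}$.

\emph{The term $p'$.} Let $p\in[1,\infty]$, let $0\ne g\in C_c^\infty$, and let $\phi$ be bounded. The field $E=(\phi(x)-\phi(y))\,d_sg$ is symmetric. Every symmetric $F\in L^p_{od}$ has $\div_sF=0$ and satisfies $\int\phi\,F\cdot d_sg=\frac12\iint FE\,d\mu$. By duality,
\[
\|E\|_{L^{p'}_{od}}\lesssim C(s,p)\,[\phi]_{BMO}\,\|d_sg\|_{L^{p'}_{od}}.
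\]
Take $\phi(x)=\phi_0(Nx_1)$, where $\phi_0(t)=\min\{K,-\log|\sin t|\}$ and $K\ge2$. Then $[\phi]_{BMO}\lesssim1$. As $N\to\infty$, periodic averaging shows that
\[
\frac{\|E\|_{L^{p'}_{od}}}{\|d_sg\|_{L^{p'}_{od}}}\longrightarrow\av{\phi_0(t)-\phi_0(t')}_{p',(0,\pi)^2}\gtrsim Ke^{-K/p'}.
\]
The last inequality holds because $\phi_0=K$ on $(0,e^{-K})$ and $\phi_0\le1$ on $(\frac\pi4,\frac{3\pi}4)$. For $p>1$ the choice $K=2p'$ gives $C(s,p)\gtrsim p'$. For $p=1$ we let $K\to\infty$ and get $C(s,1)=\infty$.

In particular $C(s,p)\gtrsim1$. It remains to treat the other two terms when they are large and $p>1$.

\emph{The term $1/s$.} Let $s\le\frac12$ and $L=e^{1/s}$. Fix $g\in C_c^\infty(B(0,1))$ with $\int g=0$ and $\int g^2=1$. Set
\[
u=|x|^{-n}\big(\one_{\{2L<|x|<2L^2\}}-\one_{\{2<|x|<2L\}}\big),\qquad F=[u,g].
\]
Then $|F|\lesssim1$, and $F$ vanishes outside a set of $\mu$-measure $C/s$. With \eqref{eq:smooth} this gives $\|F\|_{L^p_{od}}\|d_sg\|_{L^{p'}_{od}}\lesssim1/s$. On the other hand $F\cdot d_sg=u$ and $\int u\log|x|\,dx=|\mathbb S^{n-1}|s^{-2}$. Hence $C(s,p)\gtrsim1/s$.

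\emph{The term $\min\{p,\frac1{1-s}\}$.} Let $\delta=\max\{\frac1p,1-s\}\le\frac12$, $\eps=e^{-1/\delta}$ and $T=e^{1/(1-s)}$. For $\rho>0$ consider the odd kernel
\[
k_\rho(z)=-\frac{n(1-s)}{|\mathbb S^{n-1}|}\,\frac{z_1}{|z|^{n+2}}\,\one_{\{\rho<|z|<T\rho\}}.
\]
It satisfies $\int z_jk_\rho\,dz=-\delta_{1j}$ and $\int|z||k_\rho|\,dz\lesssim1$. Let $k=k_{\eps^2/T}$ and $\tilde k=k_1$.

For large $L\ge T$, choose $\chi\in C_c^\infty(B(0,3L))$ with $\chi=x_1$ on $B(0,2L)$ and $|\nabla\chi|\lesssim1$. The functions $k*\chi$ and $\tilde k*\chi$ are bounded by $C\one_{B(0,4L)}$ and equal one on $B(0,L)$. Define
\[
F(x,y)=|x-y|^{n+s}\Big(\tilde k(x-y)\,(k*\chi)(y)-k(x-y)\,(\tilde k*\chi)(y)\Big).
\]
The bracket has integral zero in $x$ by oddness, and in $y$ because convolutions commute. Hence $\div_sF=0$, and for $g\in C_c^\infty(B(0,L))$,
\[
F\cdot d_sg=k*g-\tilde k*g .
\]
Both values of $\rho$ satisfy $\rho^{s-1}\le e^3$, so $|F|\lesssim1-s$. Moreover $F$ vanishes outside a set of $\mu$-measure $CL^n/(1-s)$. Thus $\|F\|_{L^p_{od}}\lesssim(1-s)^{1/p'}L^{n/p}$.

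Take $g(x)=\eta(x/L)\zeta(x_1)$, where $0\le\eta\in C_c^\infty(B(0,1))$ is fixed, $\eta=1$ on $B(0,\frac12)$, and $\zeta(t)=\arctan(\eps^{-1}\sin t)$. We have $|\zeta'|\le\eps^{-1}$ and $\int_0^{2\pi}|\zeta'|\le2\pi$, so $\|\zeta'\|_{L^{p'}(0,2\pi)}\lesssim\eps^{-1/p}\le e$. Hence $\|g\|_{W^{1,p'}}\lesssim L^{n/p'}$, and \eqref{eq:smooth} gives
\[
\|F\|_{L^p_{od}}\|d_sg\|_{L^{p'}_{od}}\lesssim L^n .
\]
Since $|\nabla^2g|\lesssim\eps^{-2}$ and $\int|z|^2|k|\,dz\lesssim\eps^2$, Taylor's formula gives $|k*g-\partial_1g|\lesssim1$. Also $|\tilde k*g|\lesssim\|\tilde k\|_{L^1}\lesssim1$. Therefore
\[
\big|F\cdot d_sg(x)-\eta(x/L)\zeta'(x_1)\big|\lesssim\one_{B(0,2L)}(x).
\]
We test with the periodic $BMO$ function $\phi=\log|\cot(x_1/2)|$. Both $\phi$ and $\zeta'(x_1)$ have the sign of $\cos x_1$. Where $\operatorname{dist}(x_1,2\pi\mathbb Z)\le\eps$, we have $\phi\ge1/\delta$ and $\zeta'\gtrsim1/\eps$. It follows that
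\[
\int\phi\,F\cdot d_sg\,dx\ge L^n\Big(\frac c\delta-C\Big).
\]
So $C(s,p)\gtrsim1/\delta$ for small $\delta$. This completes the proof of Theorem~\ref{th:constant}.\qed

\appendix
\section{Three auxiliary inequalities}\label{s:appendix}
The Fefferman--Stein inequality \cite{FS} states that $M$ is bounded on $L^\tau(\R^n;\ell^\theta)$ for $1<\tau,\theta<\infty$. Applied to the functions $\lambda_Q^{1/\theta}\one_Q$ in $L^{\tau\theta}(\ell^\theta)$, it gives
\begin{equation}\label{eq:FS}
\Big\|\sum_Q\lambda_Q(M\one_Q)^\theta\Big\|_{L^\tau}\lesssim\Big\|\sum_Q\lambda_Q\one_Q\Big\|_{L^\tau}
\end{equation}
for $\lambda_Q\ge0$, $0<\tau<\infty$ and $\theta>\max\{1,1/\tau\}$. Below, $\Lambda\ge1$ is fixed and $\lambda_Q\ge0$.

The first lemma is the usual estimate for sums of smooth atoms in Triebel--Lizorkin spaces, written in terms of differences.

\begin{lemma}\label{la:synthesis}
Assume \eqref{eq:exponents}. Let $w_Q\in C^1$ be supported in $\Lambda Q$, with $|w_Q|+\ell_Q|\nabla w_Q|\lesssim1$. Then every finite sum $g=\sum\lambda_Q\ell_Q^sw_Q$ satisfies
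\[
\|d_sg\|_{L^{p_2}_{q'}}^{q'}\lesssim\Big\|\sum_Q\lambda_Q^{q'}\one_Q\Big\|_{L^{p_2/q'}}.
\]
\end{lemma}

\begin{proof}
With $\rho=|x-y|/\ell_Q$, let $\xi_Q(x,y)=\min\{\rho^{1-s},\rho^{-s}\}$ if $x$ or $y$ lies in $\Lambda Q$, and $\xi_Q=0$ otherwise. Then $|d_sg|\lesssim\sum\lambda_Q\xi_Q$, and $\sum_Q\xi_Q^\eps\le C_\eps$ for each $\eps\in(0,1)$. By H\"older's inequality, $|d_sg|^{q'}\lesssim\sum\lambda_Q^{q'}\xi_Q^{(1-\eps)q'}$. Considering $x\in2\Lambda Q$ and $x\notin2\Lambda Q$ separately, we find
\[
\int_{\R^n}\xi_Q^{(1-\eps)q'}\frac{dy}{|x-y|^n}\lesssim\Big(1+\frac{\operatorname{dist}(x,Q)}{\ell_Q}\Big)^{-n\theta}\approx M\one_Q(x)^\theta,\qquad\theta=1+\frac{(1-\eps)sq'}n.
\]
By \eqref{eq:exponents}, $\theta>\max\{1,q'/p_2\}$ for small $\eps$. Now apply \eqref{eq:FS}.
\end{proof}

The next lemma is a subcritical form of Haj\l asz's Sobolev--Poincar\'e inequality \cite{Hajlasz}. We include a proof because we need constants that are independent of $s$.

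\begin{lemma}\label{la:poincare}
Let $g\in L^1_{loc}$, and let $H\ge0$ be a measurable function such that
\begin{equation}\label{eq:hajlasz}
|g(x)-g(y)|\le|x-y|^s\big(H(x)+H(y)\big)
\end{equation}
for all $x,y$ outside a null set. Let $1\le m<\infty$, $0<a\le m$ and $\frac1a-\frac1m\le\frac{\vartheta s}n$ with $0<\vartheta<1$. Then for $B=B(x_0,t)$,
\[
\av{g-(g)_B}_{m,2B}\le C(n,\vartheta)\,t^s\,M_aH(x_0).
\]
For $1\le q'<\infty$, \eqref{eq:hajlasz} holds with $H=C(n)s^{1/q'}\|d_sg\|_{q'}$.
\end{lemma}

\begin{proof}
Enclose $2B$ in a cube and rescale. It then suffices to prove $\inf_c\|g-c\|_{L^m}\le C(n,\vartheta)\|H\|_{L^a}$ on the unit cube, and we may assume that the right-hand side is finite.

Let $L=\lceil2^{1/s}\rceil$, so that $2\le L^s\le4$. For $k\ge0$, divide the cube into $L^{kn}$ congruent cubes $P$. In each of them choose $z_P$ outside the null set with $H(z_P)\le\av{H}_{a,P}$. Put $g_k=\sum_Pg(z_P)\one_P$ and $H_k=\sum_PH(z_P)\one_P$. Then $\|H_k\|_{L^a}\le\|H\|_{L^a}$, and $\ell^a\subset\ell^m$ gives $\|H_k\|_{L^m}\le L^{k\vartheta s}\|H\|_{L^a}$. By \eqref{eq:hajlasz},
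\[
|g-g_k|\le\sqrt n\,L^{-ks}(H+H_k),\qquad|g_{k+1}-g_k|\le\sqrt n\,L^{-ks}(H_k+H_{k+1}).
\]
Thus $g_k\to g$ in $L^a$, and $\|g_{k+1}-g_k\|_{L^m}\le5\sqrt n\,2^{-k(1-\vartheta)}\|H\|_{L^a}$. Since $g_0$ is constant, summing in $k$ proves the first claim.

For the second, start from $|g(x)-g(y)|\le|g(x)-g(z)|+|g(y)-g(z)|$. Take the $L^{q'}$-norm in $z$ for the measure $|x-z|^{-n-sq'}dz$ on $\{|x-z|>2|x-y|\}$. On this set $|y-z|\le\frac32|x-z|$, and its total mass is $|\mathbb S^{n-1}|(sq')^{-1}(2|x-y|)^{-sq'}$. As $(q')^{1/q'}\le2$, the claim follows.
\end{proof}

For $\tau\le1$ the last lemma is essentially due to Grafakos and Kalton \cite{GK}. For $\tau>1$ it is a standard duality argument.

\begin{lemma}\label{la:average}
Let $0<\tau<\infty$ and $v>\max\{1,\tau\}$. If $h_Q\ge0$ vanishes outside $\Lambda Q$ and $\av{h_Q}_{v,\Lambda Q}\le\lambda_Q$, then
\[
\Big\|\sum_Qh_Q\Big\|_{L^\tau}\lesssim\Big\|\sum_Q\lambda_Q\one_Q\Big\|_{L^\tau}.
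\]
\end{lemma}

\begin{proof}
We may assume that the sums are finite and that all $\lambda_Q$ in them are positive. Let $h=\sum h_Q$ and $U=\sum\lambda_Q\one_Q$. If $\tau\ge1$ and $0\le\phi\in L^{\tau'}$, then
\[
\int h\phi\lesssim\sum_Q\lambda_Q|Q|\inf_QM_{v'}\phi\le\int U\,M_{v'}\phi\lesssim\|U\|_{L^\tau}\|\phi\|_{L^{\tau'}},
\]
because $v'<\tau'$.

If $\tau<1$, let $V=M_{\tau/2}U$. On $\Lambda Q$ we have $V\gtrsim\av{U}_{\tau/2,Q}$. By Jensen's inequality, $V^{\tau-1}\lesssim|Q|^{-1}\int_QU^{\tau-1}$ there. Hence $\int hV^{\tau-1}\lesssim\sum\lambda_Q\int_QU^{\tau-1}=\int U^\tau$. H\"older's inequality and the maximal theorem give
\[
\int h^\tau\le\Big(\int hV^{\tau-1}\Big)^\tau\Big(\int V^\tau\Big)^{1-\tau}\lesssim\int U^\tau.\qedhere
\]
\end{proof}

\end{document}
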